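\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large A short proof of the functional CLT for reversible Markov chains with
nonlinear growth of the variance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textit{Key words}: Reversible Markov chains; maximal inequality; tightness;
conditional convergence; functional central limit theorem.

\textit{Mathematics Subject Classification} (2020): 60F17, 60E15, 60J05.

\begin{center}
Abstract
\end{center}

Longla, Peligrad and Peligrad proved that, for a stationary reversible Markov
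chain whose partial sums have regularly varying variance of index one,
conditional convergence in distribution implies the functional CLT. We give a
short proof of this theorem, under the same hypotheses and with no martingale
approximation. It rests on a maximal inequality that involves only tail
probabilities and is obtained by counting the large values of the partial sums
forward and backward in time.

\section{Introduction}

Let $S_n$ be a centered, square integrable additive functional of a stationary
reversible Markov chain, and let $\sigma_n^2$ be its variance. For ergodic
chains, Kipnis and Varadhan (1986) obtained the invariance principle when
$\sigma_n^2/n$ has a finite limit. Zhao et al.\ (2010) considered the case
$\sigma_n^2=nh(n)$ with $h$ slowly varying, and found that $S_n/\sigma_n$ may
then have a normal limit of variance less than one. In that setting, Longla et
al.\ (2012) proved that conditional convergence in distribution of
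$S_n/\sigma_n$ is enough for the functional CLT. Peligrad and Utev (2016) later
derived the conditional CLT from the ordinary one, and invoked the theorem of
Longla et al.\ to reach the functional form. For the normalization $\sqrt n$,
see also Longla (2017) and Brown et al.\ (2026); the latter paper studies the
CLT without assuming a second moment.

The difficult part of the theorem is tightness. In the proof of Longla et al.,
which is the only one we know, the triangular martingale approximation of Wu
and Woodroofe (2004) is carried out in both directions of time. The remainders
are controlled by the estimate $\|\E(S_n|\xi_0)\|_2=o(\sigma_n)$ of Zhao et
al., where $\xi_0$ is the initial state. Truncation and uniform integrability
then transfer tail bounds from the martingales to the sums.

In this paper we replace all of these steps by one observation. Seen from the
present state, the past and the future of a reversible chain have the same
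law. If two numbers are far apart, then adding the same quantity to both cannot
make both small. Together these facts give a maximal inequality of the type
known for independent summands from the work of L\'evy, Ottaviani and Etemadi
(see Etemadi, 1985). It has no remainder and requires no moments, so tightness
follows directly from the convergence of $S_n/\sigma_n$. We have not found this
inequality in the literature. The general idea of playing the two directions of
time against each other is not ours: it underlies the forward-backward
decomposition of Lyons and Zheng (1988), as well as the original proof.

Section 2 gives the setting and the statements, and Section 3 the proofs. We
write $[x]$ and $\lceil x\rceil$ for $x$ rounded down and up, $I(A)$ for the
indicator of $A$, $\Rightarrow$ for weak convergence and
$\rightarrow^{\P}$ for convergence in probability.

\section{Definitions, background and results}

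Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary Markov chain on a general state
space, with transition kernel $Q$ and marginal law $\pi$. We suppose that it is
reversible, that is, $(\xi_0,\xi_1)$ and $(\xi_1,\xi_0)$ are equal in law.
Neither ergodicity nor aperiodicity is assumed. Put
$\F_k=\sigma(\xi_i,\,i\le k)$ and $\G_k=\sigma(\xi_i,\,i\ge k)$. Given a real
function $f$ with $\int f\,d\pi=0$ and $\int f^2d\pi<\infty$, set
\begin{equation}
X_i=f(\xi_i),\qquad S_n=\sum_{i=1}^nX_i,\qquad \sigma_n=\|S_n\|_2,\qquad
W_n(t)=\frac{S_{[nt]}}{\sigma_n}\quad(0\le t\le1). \label{def}
\end{equation}
As in Longla et al.\ (2012), the condition on the variance is
\begin{equation}
\sigma_n^2=nh(n)\rightarrow\infty,\quad\text{with $h$ slowly varying.}
\label{var}
\end{equation}
We say that $Y_n$ converges conditionally in distribution to $L$ if
$\E(g(Y_n)|\F_0)\rightarrow^{\P}\E g(L)$ for every bounded continuous $g$.
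Taking expectations shows that this implies $Y_n\Rightarrow L$.

The result to be proved is Theorem 2 of Longla et al.\ (2012).

\begin{theorem}
\label{main} Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary reversible Markov
chain and let $S_n$ be given by (\ref{def}). If (\ref{var}) holds and
$S_n/\sigma_n$ converges conditionally in distribution to $L$, then
\[
W_n\Rightarrow cW\quad\text{in }D[0,1],
\]
where $W$ is a standard Brownian motion and $c\geq0$ is the standard deviation
of $L$.
\end{theorem}

Since the limit is continuous and each $W_n$ takes its values in a
finite-dimensional space, the statement is the same for the Skorokhod and the
uniform topologies (Billingsley, 1968, Section 18).

It is convenient to give weight $1/2$ to the first and last terms of a sum,
which makes it symmetric under time reversal. Define $(T_k)_{k\in\mathbb Z}$ by
\[
T_0=0,\qquad T_k-T_{k-1}=\tfrac12(X_{k-1}+X_k).
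\]
These sums also occur in the decomposition of Longla et al. For $k\ge0$,
\begin{equation}
S_k-T_k=\tfrac12(X_k-X_0),\qquad\text{and so}\qquad\|S_k-T_k\|_2\le\sigma_1.
\label{ST}
\end{equation}
Our main tool is the following inequality.

\begin{proposition}
\label{max} Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary reversible Markov
chain and let $f$ be any measurable real function. For all $n\ge1$ and $x>0$,
\[
\P\Big(\max_{0\le k\le n}|T_k|>2x\Big)\le\frac4n\sum_{j=1}^{2n}\P(|T_j|>x).
\]
\end{proposition}

\begin{remark}
Multiplying by $px^{p-1}$ and integrating over $x$ gives, for every $p>0$,
\[
\E\max_{0\le k\le n}|T_k|^p\le2^{p+3}\max_{1\le j\le2n}\E|T_j|^p.
\]
Longla et al.\ (2012) have an inequality of this kind for $S_k$ when $p>1$. We
shall not need it.
\end{remark}

For a function $z$ on $[0,1]$, let
$w(z,\delta)=\sup_{|s-t|\le\delta}|z(t)-z(s)|$. Proposition \ref{max} leads at
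once to the tightness estimate, which, as in Longla et al., requires only
unconditional convergence.

\begin{proposition}
\label{tight} If (\ref{var}) holds and $S_n/\sigma_n\Rightarrow L$, then
$\E L^2\le1$ and, for every $\varepsilon>0$,
\begin{equation}
\lim_{\delta\rightarrow0}\limsup_{n\rightarrow\infty}
\P(w(W_n,\delta)>\varepsilon)=0. \label{mod}
\end{equation}
\end{proposition}

Apart from basic facts on weak convergence and the CLT for i.i.d.\ variables, we
use three textbook results.

\begin{enumerate}
\item[(a)] \emph{Doob's inequality.} A nonnegative martingale
$(M_k)_{0\le k\le n}$ satisfies $\P(\max_kM_k\ge a)\le\E M_0/a$ for $a>0$.

\item[(b)] \emph{The uniform convergence theorem.} If $h$ is slowly varying,
then $h(k)/h(n)\rightarrow1$ as $n\rightarrow\infty$, uniformly for $k/n$ in a
compact subset of $(0,\infty)$ (Bingham et al., 1987, Theorems 1.2.1 and 1.9.5).

\item[(c)] \emph{The criterion for weak convergence.} If (\ref{mod}) holds and
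the finite-dimensional distributions of $W_n$ converge to those of a continuous
process $Z$, then $W_n\Rightarrow Z$ in $D[0,1]$ (Billingsley, 1968, Theorems
15.1 and 15.5).
\end{enumerate}

\section{Proofs}

\subsection{Forward-backward symmetry}

For $j\ge1$, let $\mu_j(z,\cdot)$ be the law of $T_j$ for the chain started at
$\xi_0=z$. Then, for every $k$, almost surely,
\begin{equation}
\P(T_{k+j}-T_k\in\cdot\,|\F_k)=\mu_j(\xi_k,\cdot)
=\P(T_k-T_{k-j}\in\cdot\,|\G_k). \label{sym}
\end{equation}
The first equality is the Markov property. The second follows from it by
reflecting time about $k$. This reflection preserves the law of the chain,
fixes $\xi_k$, exchanges $\F_k$ with $\G_k$, and exchanges the two increments.
Reversibility will be used only through (\ref{sym}).

We first check that $S_k$ may be replaced by $T_k$. The point is that
$\sigma_n^2$ grows at least linearly. This is contained in Proposition 1 of Zhao
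et al.\ (2010); we derive it from (\ref{sym}), by a computation that Peligrad
and Utev (2016) make for characteristic functions.

\begin{lemma}
\label{small} Under (\ref{var}),
$\max_{0\le k\le n}|S_k-T_k|/\sigma_n\rightarrow^{\P}0$.
\end{lemma}

Proof. Let $g_n(z)$ be the mean of $\mu_n(z,\cdot)$. Conditioning on $\F_n$ and
then on $\G_n$, we get from (\ref{sym})
\[
\E[T_n(T_{2n}-T_n)]=\E[T_n\,g_n(\xi_n)]=\E[g_n(\xi_n)^2]\ge0.
\]
Hence $\E T_{2n}^2\ge2\E T_n^2$, and so $\E T_{2^k}^2\ge2^k\E T_1^2$. Here
$\E T_1^2>0$, since otherwise every $T_n$ would vanish and (\ref{ST}) would give
$\sigma_n\le\sigma_1$. By (\ref{ST}), $\liminf_kh(2^k)>0$, and then
$\liminf_nh(n)>0$ by (b). Using (\ref{ST}) once more,
\[
\P\Big(\max_{0\le k\le n}|S_k-T_k|>\varepsilon\sigma_n\Big)
\le(n+1)\P(|X_0|>\varepsilon\sigma_n)
\le\frac{n+1}{\varepsilon^2\sigma_n^2}\,\E[X_0^2I(|X_0|>\varepsilon\sigma_n)]
\rightarrow0.\quad\Diamond
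\]

\subsection{Proof of Proposition \ref{max}}

Count the large sums, reading forward from time $0$ and backward from time $n$:
\[
N=\sum_{i=1}^{2n}I(|T_i|>x),\qquad
\tilde N=\sum_{i=1}^{2n}I(|T_n-T_{n-i}|>x).
\]
By stationarity, $\E\tilde N=\E N=\sum_{i=1}^{2n}\P(|T_i|>x)$.

Fix $0\le k\le n$, and note that $T_k$ is $\F_k$-measurable and $T_n-T_k$ is
$\G_k$-measurable. Keep only the terms $i=k+j$ in $N$ and the terms $i=n-k+j$ in
$\tilde N$, where $1\le j\le n$. By (\ref{sym}),
\[
\E(N|\F_k)+\E(\tilde N|\G_k)\ge\sum_{j=1}^n\int
\big[I(|T_k+y|>x)+I(|T_n-T_k+y|>x)\big]\,\mu_j(\xi_k,dy).
\]
If $|2T_k-T_n|>2x$, then for every $y$ the numbers $T_k+y$ and $T_n-T_k+y$ are
more than $2x$ apart. The integrand is then at least $1$, so one of the two
conditional expectations is at least $n/2$. Applying (a) to the martingales
$\E(N|\F_k)$ and $\E(\tilde N|\G_{n-k})$, $0\le k\le n$, we obtain
\[
\P\Big(\max_{0\le k\le n}|2T_k-T_n|>2x\Big)
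\le\frac2n\,\E N+\frac2n\,\E\tilde N=\frac4n\,\E N.
\]
Outside the event on the left, $|T_n|\le2x$ (take $k=0$), and therefore
$|T_k|\le2x$ for all $0\le k\le n$. $\Diamond$

\subsection{Proof of Proposition \ref{tight}}

Fatou's lemma for weak convergence gives $\E L^2\le1$. By (\ref{var}) and (b),
whenever $k_n/n\rightarrow t>0$,
\begin{equation}
\Big\|\frac{S_{k_n}}{\sigma_n}-\sqrt t\,\frac{S_{k_n}}{\sigma_{k_n}}\Big\|_2
=\Big|\frac{\sigma_{k_n}}{\sigma_n}-\sqrt t\,\Big|\rightarrow0. \label{scale}
\end{equation}
In view of (\ref{ST}), it follows that $T_{k_n}/\sigma_n\Rightarrow\sqrt t\,L$.

By Lemma \ref{small}, it suffices to prove (\ref{mod}) for
$V_n(t)=T_{[nt]}/\sigma_n$. Fix an integer $r\ge1$ and put
$m=\lceil n/r\rceil$. The $r$ blocks $[im,(i+1)m]$, $0\le i<r$, cover $[0,n]$.
If $|s-t|\le1/r$, then $[ns]$ and $[nt]$ lie in the same block or in adjacent
ones, so
\[
w(V_n,1/r)\le\frac3{\sigma_n}\max_{0\le i<r}\ \max_{0\le k\le m}
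|T_{im+k}-T_{im}|.
\]
Stationarity and Proposition \ref{max} now give
\[
\P(w(V_n,1/r)>6\varepsilon)
\le\frac{4r}m\sum_{j=1}^{2m}\P(|T_j|>\varepsilon\sigma_n)
=4r\int_0^2\P(|T_{\lceil mu\rceil}|>\varepsilon\sigma_n)\,du.
\]
For each $u\in(0,2]$ we have
$T_{\lceil mu\rceil}/\sigma_n\Rightarrow\sqrt{u/r}\,L$ as
$n\rightarrow\infty$, so the upper limit of the integrand is at most
$\P(2L^2\ge r\varepsilon^2)$. The integrand is bounded by $1$, and Fatou's lemma
yields
\[
\limsup_{n\rightarrow\infty}\P(w(V_n,1/r)>6\varepsilon)
\le8r\,\P(2L^2\ge r\varepsilon^2).
\]
The right side tends to $0$ as $r\rightarrow\infty$, because $\E L^2<\infty$.
$\Diamond$

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{tight} and (c), only the finite-dimensional distributions
remain. We obtain independent increments by the usual conditioning, as Longla et
al.\ do, and identify $L$ by the classical CLT.

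Let $\varphi$ be the characteristic function of $L$. Conditional convergence and
(\ref{scale}) imply that, for every real $\theta$,
\begin{equation}
\E\big|\E(e^{i\theta S_{k_n}/\sigma_n}|\F_0)-\varphi(\theta\sqrt t)\big|
\rightarrow0\quad\text{whenever }k_n/n\rightarrow t>0. \label{cond}
\end{equation}
Take $0=t_0<t_1<\dots<t_d\le1$ and real $\theta_1,\dots,\theta_d$. We claim that
\begin{equation}
\E\prod_{j=1}^de^{i\theta_j(W_n(t_j)-W_n(t_{j-1}))}\rightarrow
\prod_{j=1}^d\varphi\big(\theta_j\sqrt{t_j-t_{j-1}}\big). \label{fdd}
\end{equation}
Indeed, the first $d-1$ factors on the left have modulus one and are
$\F_{[nt_{d-1}]}$-measurable. By stationarity and (\ref{cond}), the conditional
expectation of the last factor given this $\sigma$-field tends in $L^1$ to the
constant $\varphi(\theta_d\sqrt{t_d-t_{d-1}})$. Induction on $d$ proves
(\ref{fdd}).

Choosing $t_j=j/d$ and $\theta_j=\theta$ in (\ref{fdd}) gives
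$\varphi(\theta)=\varphi(\theta/\sqrt d)^d$. Thus, for every $d$, the variable
$L$ has the law of $(L_1+\dots+L_d)/\sqrt d$, where the $L_j$ are independent
copies of $L$. Since $\E L^2\le1$, comparing means gives $\E L=0$, and letting
$d\rightarrow\infty$ gives $\varphi(\theta)=e^{-c^2\theta^2/2}$ with
$c^2=\E L^2$. So (\ref{fdd}) says that the finite-dimensional distributions of
$W_n$ converge to those of $cW$. $\Diamond$

\begin{thebibliography}{99}

\bibitem{Bi} Billingsley, P. (1968). \textit{Convergence of Probability
Measures}. Wiley, New York.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987).
\textit{Regular Variation}. Cambridge University Press.

\bibitem{BRZ} Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain
CLTs: resolving open problems. arXiv:2609.07819.

\bibitem{Et} Etemadi, N. (1985). On some classical results in probability
theory. \textit{Sankhy\=a Ser. A} \textbf{47}, 215--221.

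\bibitem{KV} Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for
additive functionals of reversible Markov processes and applications to simple
exclusions. \textit{Comm. Math. Phys.} \textbf{104}, 1--19.

\bibitem{Lo} Longla, M. (2017). Remarks on limit theorems for reversible Markov
processes and their applications. arXiv:1310.8239.

\bibitem{LPP} Longla, M., Peligrad, C. and Peligrad, M. (2012). On the
functional central limit theorem for reversible Markov chains with nonlinear
growth of the variance. \textit{J. Appl. Probab.} \textbf{49}, 1091--1105.
arXiv:1112.2751.

\bibitem{LZ} Lyons, T. J. and Zheng, W. A. (1988). A crossing estimate for the
canonical process on a Dirichlet space and a tightness result.
\textit{Ast\'erisque} \textbf{157--158}, 249--271.

\bibitem{PU} Peligrad, M. and Utev, S. (2016). On the invariance principle for
reversible Markov chains. \textit{J. Appl. Probab.} \textbf{53}, 593--599.
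arXiv:2207.13758.

\bibitem{WW} Wu, W. B. and Woodroofe, M. (2004). Martingale approximations for
sums of stationary processes. \textit{Ann. Probab.} \textbf{32}, 1674--1690.

\bibitem{ZWV} Zhao, O., Woodroofe, M. and Voln\'y, D. (2010). A central limit
theorem for reversible processes with nonlinear growth of variance.
\textit{J. Appl. Probab.} \textbf{47}, 1195--1202. arXiv:1005.4124.

\end{thebibliography}

\end{document}
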